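\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\O}{\mathcal O}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dec}{\textsc{Decompose}}
\allowdisplaybreaks

\title{Directed Low-Diameter Decompositions\\ for the Full Range of Lengths, and the Price of Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends the strong probabilistic guarantees of directed low-diameter decompositions to every length at which they can hold.

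Haeupler, Hlad\'ik, Wang and Zhang gave decompositions of diameter $D$ that leave any set of edges of total length $d$ uncut with probability $\exp(-\frac dD\cdot\O(\log n\log\log n))$, provided that $d=\O(D/\log\log n)$. We prove this bound for all $d\le(1-\epsilon)D$, for any fixed $\epsilon>0$, with a near-linear time algorithm that cuts far away edges exactly independently. The bound is false for $d=D$, and its exponent is optimal throughout the new range.

Separation behaves differently. If clusters must be $d$-separated, the best possible probability of clustering each vertex is
\[
\frac1n\cdot 2^{(\log n)^{1-\Theta(d/D)}}
\]
for all $4\le D/d\le(\log n)^{0.99}$. In particular, a ratio $D/d=\Omega(\log\log n)$ is necessary to beat the trivial probability $1/n$ by a polynomial factor.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies low-diameter decompositions (LDDs) of directed graphs when the diameter of the clusters is only slightly larger than the lengths one wants to preserve.

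An LDD is a random partition of a graph into clusters of diameter at most $D$ that is unlikely to damage any given short part of the graph. Undirected LDDs go back to Awerbuch \cite{Awe85}. They keep a path of length $d$ intact with probability $n^{-\O(d/D)}$, and this stays true when $d$ is a constant fraction of $D$. That regime is the one behind spanners, covers and distance oracles of constant stretch. Directed LDDs were introduced by Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW22} for negative-length shortest paths. Their known guarantees stop when $D/d$ drops below $\log\log n$. We show that this barrier can be removed for paths and sets of edges, and that it is inherent for separation.

\Cref{sec:known,sec:acyclic} review earlier work, and \cref{sec:results} states our results and outlines the proofs. \Cref{sec:carving} contains the algorithm, \cref{sec:separation} the separated decompositions, and \cref{sec:lower} the lower bounds.

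\subsection{Known Guarantees for Directed Low-Diameter Decompositions}\label{sec:known}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges and positive integral edge lengths $d_e$. For $\Gamma\subseteq E$, put $d_\Gamma=\sum_{e\in\Gamma}d_e$. An \emph{ordered $D$-diameter clustering} is a sequence of disjoint sets $C_1,C_2,\ldots$ covering $V$ such that $\dist_G(u,v)\le D$ whenever $u$ and $v$ lie in the same set. It \emph{cuts} an edge $(u,v)$ if the cluster of $u$ comes after that of $v$, and it cuts $\Gamma$ if it cuts some edge of $\Gamma$. A \emph{partial} clustering need not cover $V$. It is \emph{$d$-separated} if $\dist_G(u,v)>d$ whenever $u\in C_i$, $v\in C_j$ and $i>j$.

The decomposition of \cite{BNW22} cuts each edge $e$ with probability $\frac{d_e}{D}\cdot\O(\log^2n)$. Bringmann, Fischer, Haeupler and Latypov \cite{BFHL25} reduced the loss to $\O(\log n\log\log n)$, building on an argument of Seymour \cite{Sey95}. Faster algorithms appear in \cite{Li25,LMR25}, and better bounds for graphs of small pathwidth in \cite{AF26}. For general graphs, these linear bounds are vacuous once $d_e$ exceeds $D/\log n$. The strongest guarantees that we know of beyond this point are due to Haeupler, Hlad\'ik, Wang and Zhang.

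\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{HHWZ25}}]\label{thm:old}
There is a constant $c>0$ such that the following holds for every directed graph and all $D$ and $d$.
\begin{enumerate}[noitemsep]
\item Some distribution over ordered $D$-diameter clusterings leaves each $\Gamma\subseteq E$ with $d_\Gamma\le cD/\log\log n$ uncut with probability at least $\exp(-\frac{d_\Gamma}{D}\cdot\O(\log n\log\log n))$. The bound remains valid conditioned on the outcome for edges at distance $\Omega(D)$ from $\Gamma$ in the underlying undirected graph.
\item Some distribution over $d$-separated ordered partial $D$-diameter clusterings clusters each vertex with probability at least $\exp(-\frac dD\cdot\O(\log n\log\log n))$.
\end{enumerate}
Both distributions can be sampled in near-linear time.
\end{theorem}

When $d\gg D/\log\log n$, the first part does not apply to sets of length $d$. The second part is then weaker than the probability $1/n$ obtained by clustering one random vertex.

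\subsection{Separation and Acyclic Sets}\label{sec:acyclic}

Suppose all edges have length $d$ and all directed cycles are longer than $2D$. Then clusters are single vertices, and a $d$-separated clustering is a topologically ordered \emph{acyclic set}, that is, a vertex set inducing no directed cycle. So limits on separation come from graphs with no short directed cycle and no large acyclic set.

Harutyunyan and McDiarmid conjectured that forbidding a fixed tournament, such as the directed triangle, forces an acyclic set of polynomial size in an oriented graph; see \cite{HLNT17,HMP24}. Hajebi \cite{Haj26} recently disproved the conjecture. We claim no priority for counterexamples to it. Our concern is the quantitative trade-off between the directed girth, which may grow with $n$, and the size of acyclic sets.

\section{Results and Technical Overview}\label{sec:results}

\subsection{Our Results}

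Our main theorem extends the first part of \cref{thm:old} to all lengths up to $(1-\epsilon)D$.

\begin{theorem}[Full-Range Directed LDDs]\label{thm:main}
Fix any $\epsilon>0$. For every directed graph $G$ and every $D$, there is a distribution over ordered $D$-diameter clusterings with the following properties.
\begin{enumerate}[noitemsep]
\item Every edge, path or set of edges $\Gamma$ with $d_\Gamma\le(1-\epsilon)D$ satisfies
\[
\Pr(\Gamma\text{ is not cut})\ge\exp\left(-\frac{d_\Gamma}{D}\cdot\O_\epsilon(\log n\log\log n)\right).
\]
\item Sets of edges at pairwise distance more than $12D$ in the underlying undirected graph are cut mutually independently.
\end{enumerate}
The distribution can be sampled in near-linear time.
\end{theorem}

For example, by a union bound there is a family of $n^{\O(\log\log n)}$ clusterings such that each edge set of length at most $0.99D$ is uncut in one of them. There may be exponentially many such edge sets.

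The range cannot be enlarged: the theorem fails for $\epsilon=0$. Take a directed cycle with $D/3$ edges and replace each edge by two parallel paths of three unit edges. The result has $n=5D/3$ vertices and $2^{n/5}$ directed cycles of length $D$, all through a common vertex. An uncut cycle lies inside one cluster. The union of two distinct cycles has diameter more than $D$, because the distance from the first inner vertex of a path to the second inner vertex of its parallel path is $D+1$. So at most one cycle is uncut at a time, and some cycle survives with probability at most $2^{-n/5}$.

The exponent is also optimal, on a range of lengths that contains all the new ones.

\begin{theorem}[Optimality of the Exponent]\label{thm:tight}
Fix $\gamma\in(0,1)$. For all large $n$ and all $\theta\in[(\log n)^{\gamma-1},1]$, there are an $n$-vertex directed graph and a diameter $D$ with the following property. For every distribution over ordered $D$-diameter clusterings, some $\Gamma$ with $d_\Gamma\le\theta D$ is uncut with probability at most $\exp(-\theta\cdot\Omega_\gamma(\log n\log\log n))$.
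\end{theorem}

We turn to separation. Let $p(n,D,d)$ be the largest $p$ such that every $n$-vertex directed graph has a distribution over $d$-separated ordered partial $D$-diameter clusterings that clusters each vertex with probability at least $p$.

\begin{theorem}[The Price of Separation]\label{thm:sep}
Fix $\gamma\in(0,1)$ and let $n$ be large.
\begin{enumerate}[noitemsep]
\item If $D/d\ge4$, then $p(n,D,d)\ge\frac1n\cdot2^{(\log n)^{1-\O(d/D)}}$.
\item If $1\le D/d\le(\log n)^{1-\gamma}$, then $p(n,D,d)\le\frac1n\cdot2^{(\log n)^{1-\Omega_\gamma(d/D)}}$.
\end{enumerate}
\end{theorem}

For $\log\log n\le D/d\le(\log n)^{1-\gamma}$, this gives $p=\exp(-\frac dD\cdot\Theta(\log n\log\log n))$, so the second part of \cref{thm:old} is tight there. For $D/d=o(\log\log n)$, it gives $p=n^{-1+o(1)}$, whereas undirected graphs admit $n^{-\O(d/D)}$. Hence the ratio $\log\log n$ reached in \cite{HHWZ25} is the true threshold for separation.

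These results have three limitations. Our lower bounds do not cover ratios $D/d\ge(\log n)^{1-o(1)}$. \Cref{thm:tight} concerns sets of edges, not single edges or paths. Finally, we prove the first part of \cref{thm:sep} only as an existence statement.

\subsection{Our Techniques}

\paragraph{Reweighted Ball Carving.}
Directed LDDs carve balls of random radius and recurse on them. Say that $\Gamma$ \emph{blocks} a radius if the corresponding ball would cut $\Gamma$. The algorithm of \cite{BFHL25}, as analyzed in \cite{HHWZ25}, divides the possible radii among $\log\log n$ classes of ball sizes. A set of length about $D/\log\log n$ can block all radii of one class, and this is where that analysis ends.

We maintain a probability distribution $w$ on the vertices, which serves as a guess of where $\Gamma$ is. A growing ball $B$ stops at a rate proportional to $\ln(1/w(B))$. Each vertex that it swallows has its weight raised, and the lighter the ball is at that moment, the larger the raise. If the ball reaches its maximum radius, we cut nothing but keep the raised weights. Thus getting past blocked radii always increases the weights on $\Gamma$, even if all radii are blocked. A product of these weights turns out to be a submartingale, which proves the bound for all $\Gamma$ at once.

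Exponential radii are from Bartal \cite{Bar96}, and rates depending on ball sizes appear in \cite{ABN11,BFHL25}. The classification of centers by sampling follows \cite{BNW22}, and the factor $\log\log n$ enters through Seymour's argument \cite{Sey95}.

\paragraph{Separated Decompositions.}
The first part of \cref{thm:sep} combines Seymour's ball growing with an induction on powers of vertex weights, in the style of metric Ramsey theory \cite{BLMN05}.

\paragraph{Lower Bounds.}
The vertices of our graph are strings. An edge of \emph{type} $t$ keeps the first $t$ symbols. It also moves several \emph{labels} along sparse random graphs, where the labels are hashes of windows of geometrically increasing length to the right of $t$. To close a cycle whose smallest type is $t$, one must restore every one of these labels. A single edge makes substantial progress on only a constant number of them, so cycles are long. On the other hand, an acyclic set must confine, for each $t$, some label to a short list. We show that these constraints are almost independent, so acyclic sets are small.

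\section{Preliminaries}

We write $\log$ for the binary logarithm and $[k]$ for $\{1,\ldots,k\}$. The parameters $D$ and $d$ are positive integers, and $n$ is larger than a suitable constant. The subgraph induced by $U$ is $G[U]$. In a graph $H$, the out-ball and in-ball are $B^+_H(v,r)=\{u:\dist_H(v,u)\le r\}$ and $B^-_H(v,r)=\{u:\dist_H(u,v)\le r\}$. For a function $w$ and a set $A$, put $w(A)=\sum_{v\in A}w(v)$. The \emph{density} of a subset $L$ of a finite set $Z$ is $|L|/|Z|$.

\section{Full-Range Bounds via Reweighted Ball Carving}\label{sec:carving}

This section proves the following detailed form of \cref{thm:main}.

\begin{theorem}\label{thm:formal}
Fix $\epsilon\in(0,1)$. Given a directed graph $G$ and a diameter $D$, a randomized algorithm computes an ordered clustering of $V$ with the following properties.
\begin{description}[labelindent=.5cm]
\item[Subset cutting probability:] Each $\Gamma\subseteq E$ with $d_\Gamma\le(1-\epsilon)D$ is uncut with probability at least $\exp(-d_\Gamma/D\cdot\O_\epsilon(\log n\log\log n))$.
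\item[Independence property:] The vertices own independent random variables. Whether an edge is cut depends only on the variables of vertices within undirected distance $6D$ of its endpoints.
\item[Diameter property:] Every cluster is strongly connected and has diameter at most $D$.
\item[Running time:] With unit-cost real arithmetic, the time is $\O_\epsilon((m+n\log n)\log n\log(nD))$ with high probability.
\end{description}
\end{theorem}

\subsection{Overview of the Algorithm}

Let $K$ be a sufficiently large constant depending on $\epsilon$, and set
\[
R=\frac{\epsilon D}{4},\qquad \delta=\Big(\frac{\epsilon}{512}\Big)^2,\qquad w_0=\frac{\sqrt\delta}{2n},\qquad \lambda=\frac{K\log\log n}{D}.
\]

\paragraph{First stage.}
This stage is Bartal's undirected decomposition \cite{Bar96}, and its only purpose is independence. Let $\lambda_0=\ln(2n)/D$. Every vertex $c$ draws a uniform priority in $[0,1]$. It also draws a radius $r_c$ from the exponential distribution of rate $\lambda_0$, conditioned on $r_c\le2D$. Each vertex joins the first $c$, in order of priority, that is within undirected distance $r_c$ of it. The resulting parts are ordered by priority.

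\paragraph{Second stage.}
On each part we run \Dec{} (\cref{alg:main}) with uniform weights, using random bits owned by the center of the part. Finally, we split every cluster into its strongly connected components, in topological order. This cuts no further edge.

We use two conventions. First, whenever a set or its weights change, the weights are rescaled to sum to $1$ on that set. Second, an out-ball that is split off from $U$ is placed after the rest of $U$, and an in-ball is placed before it.

\begin{algorithm}[ht]
\caption{$\Dec(U,w)$}\label{alg:main}
\begin{enumerate}
\item Let $H=G[U]$ and $F(v)=U\setminus B^+_H(v,D-R)$. Draw $\lceil K\log(nD)\rceil$ independent samples from $w$. Call each of the sets $B^+_H(v,R)$, $B^-_H(v,R)$, $F(v)$ \emph{large} if it contains at least a $\delta/4$ fraction of the samples, and \emph{small} otherwise.
\item If both $B^+_H(v,R)$ and $F(v)$ are large for some $v$, draw $r$ uniformly from $[R,D-R]$. Split off $B^+_H(v,r)$, recurse on both sides with weights $w$, and return.
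\item While some $c\in U$ has a small $B^+_H(c,R)$ or a small $B^-_H(c,R)$:
\begin{enumerate}
\item Run \cref{alg:carve} around $c$, in the direction of a small ball.
\item If it overflowed, or the vertices removed in this call carry at least half of the call's initial weight, recurse on the current $(U,w)$ and return.
\end{enumerate}
\item Output $U$ as a cluster.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Carving an out-ball around $c$. For an in-ball, reverse all edges.}\label{alg:carve}
\begin{enumerate}
\item For the current $(U,w)$, define $\phi(v)=\dist_{G[U]}(c,v)$ and
\[
B(s)=\{v\in U:\phi(v)\le s\},\quad W(s)=w(B(s)),\quad \ell(s)=\ln\frac1{W(s)},\quad \Lambda(s)=\lambda\int_0^s\ell(y)\,dy.
\]
Let $\hat w(v)=w(v)/\sqrt{W(\phi(v))}$ for $v\in B(R)$, and $\hat w(v)=w(v)$ otherwise.
\item Draw $X$ from the exponential distribution of rate $1$.
\item If $X<\Lambda(R)$, let $r$ be the least radius with $\Lambda(r)=X$. Split off $B(r)$ and call $\Dec(B(r),\hat w)$. Continue with $U\gets U\setminus B(r)$ and the weights $w$.
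\item Otherwise the step \emph{overflows}. Remove nothing, and set $w(v)\gets\hat w(v)+\sqrt\delta/n$ for all $v\in U$.
\end{enumerate}
\end{algorithm}

\subsection{Analysis of the Algorithm}

A sample is \emph{accurate} if all large sets have weight at least $\delta/8$ and all small sets have weight at most $\delta/2$. By Chernoff bounds, a sample is inaccurate with probability at most $w_0/(Dn^{10})$. A call is \emph{sound} if its sample and the samples of all its ancestors are accurate.

In a call with an accurate sample, every carving step has $W(R)\le\delta$. Indeed, balls in $G[U]$ are contained in the corresponding balls of $H$, and step 3(b) ensures that the weights have at most doubled. In particular $\ell\ge1$ on $[0,R]$, and the step overflows with probability at most $e^{-\lambda R}$. So every call splits or outputs its set with constant probability, and the algorithm terminates almost surely.

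\begin{lemma}\label{lem:weights}
Consider a carving step of a sound call, and let $w'$ be the rescaled weights after it.
\begin{enumerate}[noitemsep]
\item If $B(r)$ is split off, then $w'\ge e\hat w$ on $B(r)$, and $w'\ge e^{W(r)}w$ outside $B(r)$.
\item If the step overflows, then $w'\ge\max(e^{-3\sqrt\delta}\,\hat w,\;w_0)$.
\end{enumerate}
Consequently, all weights in sound calls are at least $w_0$.
\end{lemma}

\begin{proof}
List the vertices of $B(R)$ by increasing $\phi$. Then $W(\phi(v))$ is at least the total weight of the list up to and including $v$. Hence
\[
\hat w(B(R))\le\int_0^{W(R)}y^{-1/2}\,dy\le2\sqrt\delta\le 1/e.
\]
This gives the bound on $B(r)$. Outside $B(r)$, the weights are divided by $1-W(r)\le e^{-W(r)}$. After an overflow, the total weight before rescaling is at most $1+3\sqrt\delta$, which gives the second item. Finally, initial weights are at least $1/n$, and only overflows decrease a weight.
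\end{proof}

The next lemma is Seymour's argument in the form we need.

\begin{lemma}\label{lem:seymour}
In every carving step of a sound call, some $s\in[0,R]$ satisfies $\Lambda(R)-\Lambda(s)\ge\ell(s)+\lambda R/2$.
\end{lemma}

\begin{proof}
On $[0,R]$, the function $\ell$ is nonincreasing with values in $[1,\ln(1/w_0)]$. Let $s_j=R/2-2j/\lambda$ for $0\le j\le\lfloor\lambda R/4\rfloor$. Since $\lfloor\lambda R/4\rfloor>\log\ln(1/w_0)$, some $j\ge1$ has $\ell(s_j)\le2\ell(s_{j-1})$. For this $j$ we get $\Lambda(s_{j-1})-\Lambda(s_j)\ge2\ell(s_{j-1})\ge\ell(s_j)$. Also $\Lambda(R)-\Lambda(R/2)\ge\lambda R/2$. Take $s=s_j$.
\end{proof}

\paragraph{Subset cutting probability.}
Fix $\Gamma$ with $d_\Gamma\le(1-\epsilon)D$. We begin with the first stage.

\begin{lemma}\label{lem:first}
With probability at least $\exp(-(1+\ln(2n))\,d_\Gamma/D)$, every edge of $\Gamma$ has both endpoints in the same part.
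\end{lemma}

\begin{proof}
Fix the priorities and reveal the radii in order. Let $\Psi=0$ if the endpoints of some edge of $\Gamma$ have been separated. Otherwise let $\Psi=e^{-\lambda_0d'}$, where $d'$ is the total length of the edges of $\Gamma$ whose endpoints are both unassigned.

For the next center, each such edge $e$ blocks the radii between the distances to its two endpoints. These form an interval of length at most $d_e$. Let $b(r)$ be the measure of the blocked radii in $[0,r]$. An unblocked radius $r$ decreases $d'$ by at least $b(r)$. So in expectation $\Psi$ is multiplied by at least
\[
\int_{\text{unblocked }r\le2D}\frac{\lambda_0e^{-\lambda_0(r-b(r))}}{1-e^{-2\lambda_0D}}\,dr
\ \ge\ \frac{1-e^{-\lambda_0(2D-d_\Gamma)}}{1-e^{-2\lambda_0D}}
\ =\ 1-\frac{e^{\lambda_0d_\Gamma}-1}{e^{2\lambda_0D}-1}
\ \ge\ 1-\frac{d_\Gamma}{2nD}.
\]
The last step uses $e^{\lambda_0d_\Gamma}-1\le\frac{d_\Gamma}D(e^{\lambda_0D}-1)$, which holds by convexity. After all $n$ centers, $\Psi$ is the indicator of the desired event. Its expectation is at least $e^{-\lambda_0d_\Gamma}(1-\frac{d_\Gamma}{2D})\ge e^{-\lambda_0d_\Gamma-d_\Gamma/D}$.
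\end{proof}

Now fix an outcome of the first stage in which this event holds. During the second stage, call an edge of $\Gamma$ \emph{live} if both endpoints lie in the current set $U$ of one running or pending call. Whether any other edge is cut has already been decided. Define
\[
\Phi=\prod_{\text{live }e=(a,b)}\big(w(a)\,w(b)\big)^{4\lambda d_e}.
\]
We set $\Phi=0$ for good once an edge of $\Gamma$ is cut, or a call containing a live edge draws an inaccurate sample. An \emph{operation} is a split in step 2, a carving step, or an output in step 4, not including the recursive calls it creates.

\begin{lemma}\label{lem:step}
Consider an operation of a sound call whose current set contains a live edge. Conditioned on the past, it multiplies $\Phi$ by a factor $Y$ with $\E[Y]\ge1+w_0/D$.
\end{lemma}

\begin{proof}
Let $d\in[1,(1-\epsilon)D]$ be the total length of the live edges in $U$, and put $\kappa=8\lambda d$. Multiplying all weights in $U$ by $e^y$ multiplies $\Phi$ by $e^{\kappa y}$. If an edge stops being live without being cut, its factor becomes $1$, which is at least its factor under the new weights. So we may bound $Y$ as if all uncut edges stayed live.

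\emph{Output.} Since $w(a)w(b)\le1/4$, we have $Y\ge4^{4\lambda d}\ge1+w_0/D$.

\emph{Split in step 2.} Each edge $e$ is cut by an interval of radii of length at most $d_e$. So some live edge is cut with probability $p\le d/(D-2R)$. As $p\le2d/D$ and $1-p\ge\epsilon/2$, we have $1-p\ge e^{-p/(1-p)}\ge e^{-4d/(\epsilon D)}$. Both sides have weight at least $\delta/8$, so all weights grow by a factor of at least $e^{\delta/8}$. Therefore
\[
\E[Y]\ge\exp\big(\lambda\delta d-4d/(\epsilon D)\big)\ge e^{1/D}.
\]

\emph{Carving step.} By symmetry, consider an out-ball. A live edge $e=(a,b)$ of $U$ is cut exactly when $r\in[\phi(a),\phi(b))$, an interval of length at most $d_e$. Let $\cB$ be the union of these intervals, and define
\[
\beta(r)=\lambda\int_{\cB\cap[0,r]}\ell(s)\,ds,\qquad u(r)=\Lambda(r)-\beta(r),\qquad p=e^{-u(R)}.
\]
Since $\ell$ is nonincreasing, $\beta(r)\le\lambda\sum d_e\,\ell(\phi(a))$, where the sum is over the live edges $(a,b)$ of $U$ with $\phi(a)\le r$. For these edges, $\hat w(a)=w(a)e^{\ell(\phi(a))/2}$. So \cref{lem:weights} gives
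\[
Y\ge e^{2\beta(r)+\kappa W(r)}\ \text{ for a radius }r\notin\cB,
\qquad
Y\ge e^{2\beta(R)-3\sqrt\delta\kappa}\ \text{ for an overflow}.
\]
The radius has density $\lambda\ell(r)e^{-\Lambda(r)}$, and an overflow has probability $e^{-\Lambda(R)}$. Almost everywhere, $u'(r)$ equals $\lambda\ell(r)$ outside $\cB$ and $0$ on $\cB$. Using $e^y\ge1+y$, we obtain
\begin{align}
\E[Y]&\ge\int_0^R\big(1+\kappa W(r)\big)u'(r)e^{-u(r)}\,dr+p\big(1+\beta(R)-3\sqrt\delta\kappa\big)\notag\\
&=1+\kappa A+p\big(\beta(R)-3\sqrt\delta\kappa\big),\label{eq:gain}
\end{align}
where $A=\int_0^RW(r)u'(r)e^{-u(r)}\,dr\ge w_0(1-p)$.

If $\beta(R)\ge4\sqrt\delta\kappa$, then \eqref{eq:gain} is at least $1+\kappa(A+\sqrt\delta p)\ge1+\kappa w_0$.

Otherwise $\beta(R)\le32\sqrt\delta\lambda D=\lambda R/4$. The radius $s$ of \cref{lem:seymour} then satisfies $u(R)-u(s)\ge\ell(s)+\lambda R/4\ge\ell(s)+1$. Hence
\[
A\ge W(s)\big(e^{-u(s)}-p\big)\ge p\,(e-W(s))\ge p.
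\]
So \eqref{eq:gain} is at least $1+\kappa(A-3\sqrt\delta p)\ge1+\kappa(A/2+p/4)\ge1+\kappa w_0/2$. In both cases the claim follows from $\kappa\ge2/D$.
\end{proof}

Treat the sampling in step 1 and the operation following it as one step. Since $(1-w_0/(2D))(1+w_0/D)\ge1$, \cref{lem:step} shows that $\Phi$ is a submartingale. It takes values in $[0,1]$ and starts at a value of at least $n^{-8\lambda d_\Gamma}$. At termination it is $0$ or $1$, and it is $1$ only if $\Gamma$ is uncut. By optional stopping, $\Gamma$ survives the second stage with probability at least $n^{-8\lambda d_\Gamma}$. Together with \cref{lem:first}, this proves the claimed bound.

\paragraph{Independence property.}
The center that a vertex joins is determined by the variables within undirected distance $2D$ of the vertex. The part with center $c$ lies within distance $2D$ of $c$. So the part and its second stage are determined by the variables within distance $4D$ of $c$. An edge between two parts is decided by the priorities of their centers, and an edge inside a part by the second stage of that part. In both cases, only variables within distance $6D$ of its endpoints matter.

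\paragraph{Diameter property.}
Let $u$ and $v$ lie in a set output in step 4. Then $B^+_H(u,R)$ and $B^-_H(v,R)$ are large. Step 2 did not apply, so $F(u)$ is small. A large set is not contained in a small one, so there is a vertex $z\in B^-_H(v,R)\setminus F(u)$. Thus $\dist_G(u,v)\le\dist_H(u,z)+\dist_H(z,v)\le D$. This holds even if the sample is inaccurate.

\paragraph{Running time.}
The first stage uses pruned Dijkstra searches as in \cite{Coh97}. The search from $c$ scans $v$ only if $r_c$ minus the undirected distance from $c$ to $v$ is nonnegative and exceeds the corresponding value for all earlier centers. The order is random, so with high probability each vertex is scanned $\O(\log n)$ times.

Steps 1 and 2 of a call take $\O(\log(nD))$ Dijkstra searches in $H$. A carving step runs Dijkstra's algorithm only until $\Lambda$ reaches $X$, and the rescaling of the remaining weights is kept implicit. Its cost is charged to the removed ball, except for at most one overflow per call. It remains to show that the recursion has depth $\O(\log n)$ with high probability.

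By \cref{lem:seymour}, the expected weight removed by a carving step of a sound call is at least
\[
W(s)\big(e^{-\Lambda(s)}-e^{-\Lambda(R)}\big)\ge\big(e^{\lambda R/2}-1\big)\Pr(\text{overflow}).
\]
By step 3(b), the values $W(r)$ removed in one call sum to at most $\ln2+\delta\le1$. So a sound call overflows with probability at most $1/(e^{\lambda R/2}-1)\le\delta/100$.

Follow one vertex through $T=C\log n$ nested sound calls, where $C$ is a large constant. With high probability, at most $\delta T/50$ of them overflow. By \cref{lem:weights}, each of these multiplies the weight of the vertex by at least $1/e$, and each other call multiplies it by at least $e^{\delta/8}$. The weight would then exceed $1$, so the vertex is output earlier. With high probability, all of the at most $nT$ calls in the first $T$ levels are sound. This completes the proof of \cref{thm:formal}, and hence of \cref{thm:main}.\qed

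\section{Separated Decompositions for Small Ratios}\label{sec:separation}

This section proves the first part of \cref{thm:sep}. All distances are taken in $G$, and ``clustering'' means $d$-separated ordered partial $D$-diameter clustering. Let
\[
k=\lfloor D/d\rfloor\ge4,\qquad j=\lfloor k/2\rfloor,\qquad\rho=(3\ln n)^{-1/(j-1)}.
\]
If $U\subseteq V$ has diameter more than $D$, choose $u,v\in U$ with $\dist_G(u,v)>D$ and let $U_i=U\cap B^+_G(u,id)$. Then $u\in U_0$ and $v\notin U_k$. By the triangle inequality, for any $0\le i<k$, a clustering of $U\setminus U_{i+1}$ followed by a clustering of $U_i$ is again a clustering.

If $k\ge n$, some layer $U_{i+1}\setminus U_i$ is empty, and by induction all vertices can be clustered. So assume $k<n$.

\begin{lemma}\label{lem:power}
Let $U\subseteq V$ have weights $\mu(v)\ge n^{-2/\rho}$ with $\mu(U)\le1$. Then some clustering of $U$ satisfies $\sum_{v\text{ clustered}}\mu(v)^\rho\ge\mu(U)^\rho$.
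\end{lemma}

\begin{proof}
We use induction on $|U|$. If $U$ has diameter at most $D$, make it one cluster. Otherwise let $a_i=\mu(U_i)/\mu(U)$. It suffices to find $i<k$ with $a_i^\rho+(1-a_{i+1})^\rho\ge1$.

Suppose there is none. As $y^\rho\ge y$ on $[0,1]$, we get $a_{i+1}>a_i^\rho$ and $1-a_i>(1-a_{i+1})^\rho$ for all $i<k$. Both $a_0$ and $1-a_k$ are at least $n^{-2/\rho}$. Iterating from the two ends shows that $a_j$ and $1-a_j$ are both at least $n^{-2\rho^{j-1}}=e^{-2/3}>1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:sep}, first part]
Let $w$ be any probability distribution on $V$. The set $U=\{v:w(v)\ge n^{-2}\}$ has $w(U)\ge1-1/n$. Apply \cref{lem:power} with $\mu=w^{1/\rho}$. By H\"older's inequality, the clustered vertices have $w$-weight at least
\[
\Big(\sum_{v\in U}w(v)^{1/\rho}\Big)^\rho\ge n^{\rho-1}(1-1/n).
\]
By the minimax theorem, $p=p(n,D,d)$ is at least this value. Using $\rho\log n\ge1/3$ and $k<n$, we conclude that
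\[
\log(np)\ge\rho\log n-2/n\ge(1-6/n)\,\rho\log n\ge e^{-12/k}\rho\log n=(\log n)^{1-\O(1/k)}.\qedhere
\]
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

Both lower bounds follow from the next theorem. We derive them at the end of the section.

\begin{theorem}\label{thm:graph}
Fix $\gamma\in(0,1)$. For all large $n$ and all integers $2\le k\le(\log n)^{1-\gamma}$, there is an $n$-vertex directed graph with the following properties.
\begin{description}[labelindent=.5cm]
\item[Long cycles:] Every directed cycle has more than $k$ edges.
\item[Small acyclic sets:] Every acyclic set $S$ has $\log|S|\le(\log n)^{1-\Omega_\gamma(1/k)}$.
\end{description}
\end{theorem}

\subsection{The Construction}

\paragraph{Parameters.}
The vertex set is $\Sigma^M$, where $\Sigma=\{0,1\}^b$ and $M=a^h$. So a vertex has $N=bM$ bits. There are further positive integers $q,r,\omega,\tau$, and we use one of two settings.
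\begin{description}[labelindent=.5cm,noitemsep]
\item[Setting A (small $k$):] $q\ge40$, $a=q^3$, $b\ge qh$, $r=qb$, $\omega=40r$ and $\tau=1$.
\item[Setting B (large $k$):] $q=a=2$, $b\ge41r\tau$ and $\omega=b-r$.
\end{description}
In both, we assume that $N$ is large and $r\ge40\log N$. Note that $\omega\ge40r\tau$ and $r\ge40h$.

\paragraph{Blocks and windows.}
Split $[M]$ recursively into $a$ equal intervals, down to single positions. The resulting intervals are \emph{blocks}, and $t\vee t'$ denotes the smallest block containing the positions $t$ and $t'$. For a block $I\ne[M]$ with parent $I^\uparrow$, let $s_I=\max I$ and $e_I=\max I^\uparrow$. The \emph{window} of $I$ is $W_I=(s_I,e_I]$. Call $I$ \emph{active} if $|W_I|\ge|I^\uparrow|/q$. Exactly a $1/q$ fraction of the children of a block are inactive.

The windows of distinct active blocks are distinct, and any two of them are nested or disjoint. Let $\cA(t)$ be the set of active blocks containing $t$. Their windows are disjoint and lie to the right of $t$, in order of increasing block size. Call $t$ \emph{usable} if $|\cA(t)|\ge h/2$.

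\paragraph{Labels.}
For every active $I$ and every block $J\subseteq I$, take a set $Z_{I,J}$, with sizes
\[
|Z_{I,I}|=2^{\omega|I|},\qquad |Z_{I,J}|=2^{-r|J^\uparrow|}\,|Z_{I,J^\uparrow}|\quad\text{for }J\subsetneq I.
\]
All these sizes lie between $2^{(\omega-2r)|I|}\ge2^{20r\tau|I|}$ and $2^N$. Take maps $f_I:\Sigma^{W_I}\to Z_{I,I}$ and $f_{I,J}:Z_{I,J^\uparrow}\to Z_{I,J}$. The \emph{labels} of a vertex $x$ are
\[
z_{I,I}(x)=f_I(x_{W_I}),\qquad z_{I,J}(x)=f_{I,J}(z_{I,J^\uparrow}(x)).
\]
We write $Z_{I,t}$ and $z_{I,t}$ when $J=\{t\}$.

Let $I$ and $I'$ be active with $W_{I'}\subsetneq W_I$. The \emph{$I'$-signature} of $y\in\Sigma^{W_I}$ is the triple $(I',\,y_{(s_I,s_{I'}]},\,f_{I'}(y_{W_{I'}}))$. For a family $\cD$ of such blocks $I'$ and a set $\Psi$ of such triples, let $Y_I(\cD,\Psi)$ be the set of all $y\in\Sigma^{W_I}$ whose $I'$-signature lies in $\Psi$ for every $I'\in\cD$.

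We fix maps as in the following lemma. Random maps work, and the union bounds are given in \cref{app:hash}.

\begin{lemma}\label{lem:hash}
The maps can be chosen so that the following holds for every active $I$.
\begin{enumerate}[label=(H\arabic*)]
\item Each fiber of $f_{I,J}$ has size at most $2^{2r|J^\uparrow|}$. In Setting B, each fiber of $f_I$ has size at most $2^{2r|I|}$.
\item Let $J\subseteq I$ have children $J_1,\ldots,J_a$, and let $L_i\subseteq Z_{I,J_i}$ have density $\mu_i$. Then $\bigcap_if_{I,J_i}^{-1}(L_i)$ has density at most $2\prod_i\mu_i+2a\cdot2^{-r|J|}$.
\item For all $\cD$ and $\Psi$, and every $L\subseteq Z_{I,I}$ of density $\mu$,
\[
|Y_I(\cD,\Psi)\cap f_I^{-1}(L)|\le2\mu\,|Y_I(\cD,\Psi)|+4N\big(|\Psi|+|Z_{I,I}|\big).
\]
\end{enumerate}
\end{lemma}

\paragraph{Edges.}
For every usable $t$ and every $I\in\cA(t)$, we will choose a directed graph $H_{I,t}$ on $Z_{I,t}$ with two properties.
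\begin{enumerate}[label=(E\arabic*),noitemsep]
\item All out-degrees are at most $2^{3r}$.
\item For any two subsets of density at least $2^{-r-1}$, there is an edge from the first to the second.
\end{enumerate}
For usable $t$, the graph $G$ has an edge $x\to y$ of \emph{type} $t$ if $x_{\le t}=y_{\le t}$ and
\[
z_{I,t}(x)\to z_{I,t}(y)\text{ is an edge of }H_{I,t}\text{ for every }I\in\cA(t).
\]
An edge may have several types.

\subsection{Analysis of the Construction}

\paragraph{Long cycles.}
Fix a usable position $t^*$ and a block $I\in\cA(t^*)$. Define the \emph{cost} of a type $t\ge t^*$ by
\[
c_I(t)=\begin{cases}|t\vee t^*|/|I|&\text{if }t\in I,\\ 1&\text{if }t\in W_I,\\ 0&\text{if }t>e_I.\end{cases}
\]
Edges of type $t>e_I$ do not change the label $z_{I,t^*}$. For usable $t\in(t^*,e_I]$, let $R_t$ be the directed graph on $Z_{I,t^*}$ formed by the pairs $(z_{I,t^*}(x),z_{I,t^*}(y))$ over all edges $x\to y$ of type $t$. It depends only on the fixed maps and on the graphs $H_{I',t}$.

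\begin{lemma}\label{lem:sparse}
Suppose the graphs $H_{I',t}$ satisfy (E1). If $t\in I$, or if we are in Setting B, then all out-degrees of $R_t$ are at most $2^{15r|I|c_I(t)}$.
\end{lemma}

\begin{proof}
By (H1) and a geometric sum, for any $t'\in J\subseteq I'$, a value of $z_{I',t'}$ is compatible with at most $2^{4r|J|}$ values of $z_{I',J}$. Fix $z_{I,t^*}(x)$, and let $x\to y$ have type $t$.

Suppose $t\in I$, and let $J=t\vee t^*$. There are at most $2^{4r|J|}$ choices for $z_{I,J}(x)$, which determines $z_{I,t}(x)$. There are then at most $2^{3r}$ choices for $z_{I,t}(y)$, and at most $2^{4r|J|}$ choices for $z_{I,J}(y)$. The latter determines $z_{I,t^*}(y)$. The total is at most $2^{11r|J|}$.

Suppose $t\in W_I$ in Setting B. There are at most $2^{4r|I|}\cdot2^{2r|I|}$ choices for $x_{W_I}$. In this setting, the active blocks are the left children and their windows are their right siblings. So $(t,e_I]$ is partitioned by the windows of the blocks $I'\in\cA(t)$ with $I'\subsetneq W_I$. For each such $I'$, given $x_{W_{I'}}$, there are at most $2^{3r}\cdot2^{4r|I'|}\cdot2^{2r|I'|}\le2^{9r|I'|}$ choices for $y_{W_{I'}}$. The sizes $|I'|$ sum to at most $|I|$, and $y_{\le t}=x_{\le t}$. Hence there are at most $2^{15r|I|}$ choices for $y_{W_I}$.
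\end{proof}

\begin{lemma}\label{lem:girth}
The graphs $H_{I,t}$ can be chosen to satisfy (E1) and (E2) so that every directed cycle of $G$ has at least $\tau h/6$ edges.
\end{lemma}

\begin{proof}
We choose the graphs $H_{I,t^*}$ in order of decreasing $t^*$, using the deletion method of Erd\H{o}s \cite{Erd59}. Write $Z=Z_{I,t^*}$. The graphs $R_t$ on $Z$ are already fixed. Let $H$ contain each ordered pair of elements of $Z$ independently with probability $\pi=2^{3r-1}/|Z|$.

The expected number of edges from one set of density at least $2^{-r-1}$ to another is at least $2^{r-3}|Z|$, and there are at most $4^{|Z|}$ pairs of sets. By Chernoff bounds, with probability at least $3/4$, property (E1) holds and every such pair is joined by more than $|Z|$ edges.

Consider closed walks in $Z$ whose steps are edges of $H$, having type $t^*$, or edges of some $R_t$, having type $t$. Call such a walk \emph{cheap} if it has an $H$-step and the costs of its types sum to less than $\tau$. In Setting A, a cheap walk has no type in $W_I$. So \cref{lem:sparse} applies to all $R_t$-steps of a cheap walk in both settings.

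We count the cheap walks that end with an $H$-step and whose $H$-steps are distinct. Every step costs at least $1/|I|$, so there are at most $(M+1)^{\tau|I|}\le2^{r\tau|I|}$ sequences of types. Fix one, and suppose it has $j$ steps of type $t^*$. There are $|Z|^j$ choices for the starting point and the endpoints of the first $j-1$ of these steps. All $j$ steps are present in $H$ with probability $\pi^j$. Since $\pi|Z|\le2^{15r|I|c_I(t^*)}$, \cref{lem:sparse} bounds the expected number of walks with this sequence by $2^{15r\tau|I|}$. The expected total is at most $2^{16r\tau|I|}\le|Z|/4$.

So some outcome has both properties from the second paragraph and at most $|Z|$ such walks. Delete one $H$-edge from each of them, and call the result $H_{I,t^*}$. It satisfies (E1) and (E2). No cheap walk remains, because a shortest one would not repeat an $H$-step.

Now consider a directed cycle of $G$ whose edges have types $t_1,\ldots,t_g$, and let $t^*$ be the smallest of them. For every $I\in\cA(t^*)$, the labels $z_{I,t^*}$ trace a closed walk with an $H$-step, after omitting the edges of type greater than $e_I$. This walk is not cheap, so $\sum_ic_I(t_i)\ge\tau$.

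On the other hand, every type $t$ has $\sum_{I\in\cA(t^*)}c_I(t)\le3$. Indeed, $t$ lies in at most one of the windows, and the blocks containing $t$ contribute a geometric series of sum at most $2$. Summing over $I$ gives $3g\ge\tau h/2$.
\end{proof}

\paragraph{Small acyclic sets.}
We first show that an acyclic set confines many labels to short lists.

\begin{lemma}\label{lem:lists}
Every nonempty acyclic set $S_0$ has a subset $S$ of size at least $|S_0|/h^M$ with the following property. The usable positions can be partitioned into sets $T_I\subseteq I$, indexed by the active blocks, such that for every active $I$ and every prefix $u$ of length $s_I$, the list
\[
L_I(u)=\{z_{I,I}(x):x\in S,\ x_{\le s_I}=u\}
\]
has density at most $\mu_I:=6^{|I|}\,2^{-r|T_I|}$.
\end{lemma}

\begin{proof}
Fix a usable $t$, and let $I_1\subset\cdots\subset I_j$ be the blocks of $\cA(t)$. Fix a prefix of length $t$. Arrange in a trie the vectors $(z_{I_1,t}(x),\ldots,z_{I_j,t}(x))$ of all $x\in S_0$ with this prefix. Call every node of depth $j$ \emph{rich}. Call a node of depth $i-1$ rich if its rich children form a subset of $Z_{I_i,t}$ of density more than $2^{-r}$.

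We claim that the root is not rich. Suppose it is. Number $S_0$ so that all edges go from smaller to larger numbers. Give each node of depth $j$ the number of some vertex that produced it. Give every other rich node a median of the numbers of its rich children.

Let $\sigma$ and $\sigma'$ be rich nodes of depth $i-1$ such that the number of $\sigma$ is at least that of $\sigma'$. Initially both are the root. At least half of the rich children of $\sigma$ have a number at least that of $\sigma$. At least half of the rich children of $\sigma'$ have a number at most that of $\sigma'$. By (E2), $H_{I_i,t}$ has an edge from the first set to the second, and its endpoints form such a pair at depth $i$. At depth $j$, we obtain an edge $x\to y$ of type $t$ inside $S_0$ such that the number of $x$ is at least that of $y$. This is a contradiction.

So for each $x\in S_0$ there is a depth $i$ at which the node of $x$ is rich but its parent is not. Choose one such $i$, and say that $x$ \emph{assigns} $t$ to $I_i$. The parent is determined by $x_{\le s_{I_i}}$, because the windows of $I_1,\ldots,I_{i-1}$ end at or before $s_{I_i}$. Thus, if $x$ assigns $t$ to $I$, then $z_{I,t}(x)$ lies in a set of density at most $2^{-r}$ that depends only on $I$, $t$ and $x_{\le s_I}$.

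There are at most $h^M$ ways to assign all usable positions. Let $S$ be a largest set of vertices that assign them in the same way, and let $T_I$ be the set of positions assigned to $I$. Fix $I$ and $u$. We claim that for every block $J\subseteq I$, the labels $z_{I,J}(x)$ of the vertices $x\in S$ with prefix $u$ form a set of density at most
\[
(2+2a)^{(|J|-1)/(a-1)}\cdot2^{-r|T_I\cap J|}.
\]
We have just shown this for single positions. The inductive step is (H2), since $2^{-r|J|}\le2^{-r|T_I\cap J|}$. Take $J=I$ and use $2+2a\le6^{a-1}$.
\end{proof}

Fix $S_0$ and $S$ as in the lemma. Let $n_j$ be the number of distinct prefixes of length $j$ in $S$, and put $\nu(j)=\log(n_j/n_{j-1})\in[0,b]$. Then $\log|S|=\nu([M])$. Call an active block $I$ \emph{good} if
\[
\nu(W_I)\ge\omega|I|+r/2,\qquad\text{that is,}\qquad n_{s_I}|Z_{I,I}|\le2^{-r/2}\,n_{e_I},
\]
and \emph{bad} otherwise. The lists of a good block are cheap to describe compared with the number of prefixes they constrain. This makes the constraints of the good blocks almost independent.

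\begin{lemma}\label{lem:product}
Let $g$ be the number of usable positions that lie in no bad block. Then $\log|S|\le N+5hM-rg$.
\end{lemma}

\begin{proof}
Say that a string $x$ \emph{passes} $I$ if the pair $(x_{\le s_I},f_I(x_{W_I}))$ also arises from some element of $S$. This depends only on $x_{\le e_I}$. Order the good blocks by increasing $e_I$, breaking ties by increasing $|W_I|$. Fix a good $I$. Let $P\subseteq\Sigma^{e_I}$ consist of the strings that pass all earlier good blocks, and let $P'\subseteq P$ consist of those that also pass $I$. We show that $|P'|\le4\mu_I|P|$.

Let $\cD$ be the family of good blocks $I'$ with $W_{I'}\subsetneq W_I$. They all precede $I$. Every other earlier block $I'$ has $e_{I'}\le s_I$, because windows are nested or disjoint. For a prefix $u$ of length $s_I$ occurring in $S$, let $\Psi_u$ be the set of $I'$-signatures of $x_{W_I}$, over all $I'\in\cD$ and all $x\in S$ with prefix $u$. Then $uy\in P$ if and only if $y\in Y_I(\cD,\Psi_u)$. Every string of $P'$ begins with such a prefix $u$. Summing (H3) over these prefixes, with $L=L_I(u)$, gives
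\[
|P'|\le2\mu_I|P|+4N\sum_u\big(|\Psi_u|+|Z_{I,I}|\big)
\le2\mu_I|P|+4N\sum_{I'\in\cD\cup\{I\}}n_{s_{I'}}|Z_{I',I'}|.
\]
The last sum runs over at most $2M$ good blocks, each with $e_{I'}\le e_I$. So the second term is at most $8NM\cdot2^{-r/2}n_{e_I}\le n_{e_I}/2$. Since $P'$ contains all $n_{e_I}$ prefixes of $S$ of length $e_I$, this is at most $|P'|/2$. Hence $|P'|\le4\mu_I|P|$.

All elements of $S$ pass all blocks, so $|S|\le2^N\prod_{I\text{ good}}4\mu_I$. Now use $4\cdot6^{|I|}\le2^{5|I|}$, $\sum_I|I|\le hM$ and $\sum_{I\text{ good}}|T_I|\ge g$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Every nonempty acyclic set $S_0$ has $\log|S_0|\le47N/q$ in Setting A, and $\log|S_0|\le N-rM/20$ in Setting B.
\end{lemma}

\begin{proof}
Recall that $\log|S_0|\le\log|S|+hM$.

\emph{Setting A.} If $t$ lies in a bad block $I$, then $|W_I|\ge q^2|I|$ gives
\[
\nu([t,e_I])\le b|I|+\omega|I|+r/2\le42qb|I|\le\frac{42b}{q}\,\big|[t,e_I]\big|.
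\]
Repeatedly take the leftmost uncovered position $t$ lying in a bad block $I$, and cover $[t,e_I]$. The chosen intervals are disjoint. So the positions in bad blocks contribute at most $42N/q$ to $\nu([M])$.

On average, a position lies in $h/q$ inactive blocks other than $[M]$. By Markov's inequality, at most $2M/q$ positions are not usable. The number of remaining positions is $g$, and \cref{lem:product} gives $g\le(N+5hM)/r\le2M/q$. Each position contributes at most $b$, so $\log|S|\le46N/q$. Finally, $hM\le N/q$.

\emph{Setting B.} Let $\Delta=N-\log|S|=\sum_j(b-\nu(j))$, a sum of nonnegative terms. For a bad block $I$, the positions of $I^\uparrow$ contribute at least $b|W_I|-\nu(W_I)\ge r|I|-r/2\ge r|I^\uparrow|/4$ to $\Delta$. The inclusion-maximal parents of bad blocks are disjoint, so at most $4\Delta/r$ positions lie in bad blocks. By the symmetry between left and right children, at least $M/2$ positions are usable. \Cref{lem:product} now gives
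\[
\Delta\ge rg-5hM\ge rM/2-4\Delta-5hM.
\]
Hence $\Delta\ge rM/10-hM$, and $\log|S_0|\le N-rM/10+2hM\le N-rM/20$.
\end{proof}

\paragraph{Choice of parameters.}
It remains to instantiate the construction and translate it to decompositions.

\begin{proof}[Proof of \cref{thm:graph}]
Write $\ell=\log n$. In both cases below we take $b=\lceil\ell/M\rceil$, so that $\ell\le N\le\ell+M$, and we pass to any induced subgraph on $n$ vertices. In both cases $\tau h\ge7k$, so by \cref{lem:girth} every cycle has more than $k$ edges.

If $k\le(\log\ell)/2000$, use Setting A with $h=7k$ and $q=\lfloor\ell^{1/(63k)}\rfloor\ge2^{16}$. Then $M=q^{3h}\le\ell^{1/3}$ and $b\ge\ell^{2/3}$, so all assumptions hold for large $n$. By \cref{lem:acyclic}, every acyclic set $S$ has
\[
\log|S|\le94\ell/q\le188\,\ell^{1-1/(63k)}\le\ell^{1-1/(126k)}.
\]

If $k>(\log\ell)/2000$, use Setting B with $h=\lfloor\frac\gamma2\log\ell\rfloor$, $\tau=\lceil7k/h\rceil$ and $r=\lfloor b/(41\tau)\rfloor$. Then $\tau=\O_\gamma(k/\log\ell)$ and $b\ge\ell^{1-\gamma/2}$. So $r=\Omega(\ell^{\gamma/2})$, and again all assumptions hold. By \cref{lem:acyclic},
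\[
\log|S|\le\ell+M-\frac{rM}{20}\le\ell\big(1-\Omega(1/\tau)\big)\le\ell\cdot e^{-\Omega_\gamma((\log\ell)/k)}=\ell^{1-\Omega_\gamma(1/k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:sep}, second part]
Apply \cref{thm:graph} with $\gamma/2$ and $k=\lceil2D/d\rceil$, and give every edge length $d$. All cycles are longer than $2D$, so clusters are single vertices. Separation forbids every edge from a later cluster to an earlier one, so the clustered vertices form an acyclic set. Hence the clustering probabilities of the $n$ vertices sum to at most $2^{(\log n)^{1-\Omega_\gamma(d/D)}}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:tight}]
Let $k=\max(\lceil4/\theta\rceil,\lceil\log\log n\rceil)$. Let $G_0$ be the graph of \cref{thm:graph} on $\lfloor n/2\rfloor$ vertices, for the parameters $\gamma/2$ and $k$. Since $k\ge\log\log n$, its acyclic sets have density at most $\alpha=\exp(-\Omega_\gamma(\log n\log\log n)/k)$.

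Replace each vertex $v$ by a \emph{long} edge $(v^-,v^+)$ of length $2n^2$, and each edge $(u,v)$ by a \emph{short} edge $(u^+,v^-)$ of length $1$. Add an isolated vertex if $n$ is odd, and put $D=kn^2$. All cycles are longer than $2D$, so every $D$-diameter clustering cuts every cycle. Therefore, if a clustering cuts no short edge, its uncut long edges correspond to an acyclic set of $G_0$.

Let $\Gamma$ consist of all short edges and $j=\lfloor\theta k/2\rfloor-1\ge\theta k/6$ long edges, drawn independently and uniformly. Then $d_\Gamma\le2n^2(j+1)\le\theta D$. Every fixed clustering leaves $\Gamma$ uncut with probability at most $\alpha^j=\exp(-\theta\cdot\Omega_\gamma(\log n\log\log n))$. By averaging, for every distribution over clusterings, some fixed $\Gamma$ satisfies the same bound.
\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:lower}}\label{app:hash}

\begin{proof}[Proof of \cref{lem:hash}]
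Choose all values of all maps independently and uniformly. There are at most $2M\le N$ blocks, and every label set has size between $2^r\ge N^{40}$ and $2^N$. A sum $X$ of independent indicators satisfies $\E[e^X]\le e^{2\E[X]}$, and therefore
\begin{equation}\label{eq:tail}
\Pr\big(X\ge2\E[X]+y\big)\le e^{-y}.
\end{equation}

\emph{(H1).} The size of a fiber is binomial with mean $2^{r|J^\uparrow|}$ for $f_{I,J}$, and with mean $2^{r|I|}$ for $f_I$ in Setting B. The claimed bound is the square of the mean, so it exceeds twice the mean by at least $2^r$. By \eqref{eq:tail}, each of the at most $N^22^N$ fibers violates it with probability at most $e^{-2^r}$.

\emph{(H2).} Fix $I$ and $J$, and let $\zeta=|Z_{I,J_1}|=2^{-r|J|}|Z_{I,J}|$. For fixed lists, the elements of $Z_{I,J}$ lie in the intersection independently, each with probability $\prod_i\mu_i$. Apply \eqref{eq:tail} with $y=2a\zeta$, and take a union bound over the $2^{a\zeta}$ choices of lists. The failure probability is at most $e^{-a\zeta}\le e^{-N}$.

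\emph{(H3).} Fix $I$, let $\zeta=|Z_{I,I}|$, and condition on all maps other than $f_I$. This fixes all sets $Y_I(\cD,\Psi)$. There are at most $2^N$ families $\cD$ and $2^\zeta$ lists $L$. There are at most $2^{3N}$ possible signatures, and hence at most $2^{3Nj}$ sets $\Psi$ of size $j$. By \eqref{eq:tail}, the failure probability is at most
\[
\sum_{j\ge0}2^{N+\zeta+3Nj}\,e^{-4N(j+\zeta)}\le e^{-N}.
\]

Summed over all $I$ and $J$, these probabilities total less than $1$.
\end{proof}

\end{document}
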